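\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Counting tree modules by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinser proved that two numbers attached to the $g$-loop quiver, the number of $d$-dimensional tree modules and the value of Kac's counting polynomial at $q=1$, are polynomials in $g$ with a common leading term. We give a short proof by sorting representations according to which loops act by zero. Linear algebra replaces the covering theory of the original argument, and a count of fixed points modulo a prime replaces its appeal to a theorem of Helleloid and Rodriguez-Villegas.
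\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to explain, by elementary means, why tree modules and Kac's counting polynomials grow in the same way as loops are added to a one-vertex quiver. Let $S_g$ be the quiver with one vertex and $g$ loops. Write $TM_{S_g}(d)$ for the number of its $d$-dimensional tree modules over a fixed, arbitrary field, and $A_{S_g}(d,q)$ for the number of its $d$-dimensional absolutely indecomposable representations over $\FF_q$, both up to isomorphism. We prove the main theorem of \cite{Kinser}.

\begin{theoremnonum}[Kinser]
For each $d\geq 1$, both $TM_{S_g}(d)$ and $A_{S_g}(d,1)$ are polynomials in $g$ of degree $d-1$ with leading coefficient
\[
\sum_{Q\in\mathcal{Q}_d}\frac{1}{\#\Aut Q}=\frac{2^{d-1}d^{d-2}}{d!},
\]
where $\mathcal{Q}_d$ is the set of isomorphism classes of tree quivers on $d$ vertices.
\end{theoremnonum}

Kinser lifts tree modules to the universal cover of $S_g$, extends results of Gordon and Green \cite{GG} on graded algebras to control the pushforward, and counts orbits of subquivers of the cover. He takes the assertion about $A_{S_g}(d,1)$ from Helleloid and Rodriguez-Villegas \cite{HRV}, who derive it from Hua's formula \cite{Hua}, the exponential formula for graphs, and a $q$-binomial expansion. Franzen and Weist \cite{FW} later expressed the value at $q=1$ in terms of the universal cover, for any quiver, by localization in the cohomology of quiver varieties. They also mention an unpublished sketch of their formula by Derksen and Kinser, which we have not seen.

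We use none of these results. The coefficient of $\binom{g}{k}$ in either count comes from representations of $S_k$ in which every loop acts nontrivially. For a tree module this forces $k\leq d-1$, and when $k=d-1$ each loop acts by a matrix unit, so the tree can be read off from images and kernels. This replaces all of the covering theory (Sections \ref{sect:sort} and \ref{sect:units}). A reader willing to quote \cite{HRV}, as Kinser does, can then skip Section \ref{sect:one}. That section proves the assertion about $A_{S_g}(d,1)$ directly, by exhibiting the same tree modules as the fixed points of a rescaling of the loops. The only theorems we quote are Kac's, which is needed to define $A_{S_g}(d,1)$, and Cayley's count of trees.

Several ingredients have precedents. Kinser also sorts labelings of trees by the set of labels used, and our closing double count is essentially his. The idea that a representation fixed by rescaling arrows splits into weight spaces comes from the localization techniques of Reineke \cite{Reineke} and Weist \cite{Weist}, and is the basis of \cite{FW}. Counting fixed points modulo a prime is a classical substitute for Euler characteristics.

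The last section illustrates the argument and discusses the lower coefficients.

\section{Background}

\subsection{Quiver representations}
A $d$-dimensional representation of $S_g$ over a field $K$ is a tuple $M=(X_1,\dotsc,X_g)$ of $d\times d$ matrices over $K$, and isomorphism is simultaneous conjugacy. We call $M$ \emph{full} if every $X_i$ is nonzero. For $z\in(K^\times)^g$ we put
\[
zM=(z_1X_1,\dotsc,z_gX_g).
\]
This operation preserves isomorphism, direct sums and fullness.

\subsection{Tree modules}
A \emph{tree quiver} $T$ is a finite tree with oriented edges; an arrow $a$ runs from its tail $ta$ to its head $ha$. Take a vector space with a basis $(e_v)$ indexed by the vertices of $T$, and let $E_{v,w}$ be the matrix unit sending $e_w$ to $e_v$. A labeling $f$ of the arrows of $T$ by elements of $\{1,\dotsc,g\}$ defines a representation of $S_g$ by
\begin{equation}\label{eq:tree}
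X_i=\sum_{f(a)=i}E_{ha,ta}.
\end{equation}
As in \cite{Ringel,Kinser}, a \emph{tree module} is an indecomposable representation isomorphic to one of this form. There are finitely many isomorphism classes of these for given $g$ and $d$. We will also need Cayley's theorem \cite{Cayley} that there are $d^{d-2}$ trees with vertex set $\{1,\dotsc,d\}$.

\subsection{Counting polynomials}
A representation over $\FF_q$ is \emph{absolutely indecomposable} if it stays indecomposable over $\overline{\FF}_q$. By a theorem of Kac \cite[\S1.15]{Kac}, for fixed $g$ and $d$ the number $A_{S_g}(d,q)$ is a polynomial in $q$ with integer coefficients. (Excluding finitely many characteristics, as is done in \cite{Kinser}, does not affect our argument.)

\section{Counting Tree Modules}

For $d=1$ we have $TM_{S_g}(1)=1$ and $A_{S_g}(1,q)=q^g$, so the theorem holds. From now on we fix $d\geq2$, and all representations have dimension $d$.

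\subsection{Discarding zero loops}\label{sect:sort}
Let $\tau_k$ be the number of isomorphism classes of full tree modules for $S_k$, and let $B_k(q)$ be the number of isomorphism classes of full absolutely indecomposable representations of $S_k$ over $\FF_q$. The set $\{i\mid X_i\neq0\}$ is an isomorphism invariant of a representation. Deleting or inserting zero matrices has no effect on being a tree module or on being absolutely indecomposable. Sorting by this set therefore gives
\begin{equation}\label{eq:sort}
TM_{S_g}(d)=\sum_{k\geq0}\tau_k\binom{g}{k},
\qquad
A_{S_g}(d,q)=\sum_{k\geq0}B_k(q)\binom{g}{k}.
\end{equation}
By Kac's theorem and induction on $g$, the second identity shows that each $B_k$ is a polynomial with integer coefficients. It remains to compute $\tau_k$ and $B_k(1)$ for $k\geq d-1$.

\subsection{Tuples of matrix units}\label{sect:units}
A \emph{numbered tree} is a tree quiver on $d$ vertices whose arrows are labeled bijectively by $1,\dotsc,d-1$. Let $N$ be the number of numbered trees up to label-preserving isomorphism. If the $i$th arrow of a numbered tree $T$ runs from $t_i$ to $h_i$, then \eqref{eq:tree} gives the full representation
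\[
M_T=(X_1,\dotsc,X_{d-1}),\qquad X_i=E_{h_i,t_i}.
\]
Since $d\geq2$, every vertex of $T$ is a head or a tail.

\begin{lemma}\label{lem:units}
Over any field, the following hold for a numbered tree $T$.
\begin{enumerate}
\item[(a)] $M_T$ is indecomposable.
\item[(b)] The isomorphism class of $M_T$ determines that of $T$.
\item[(c)] $zM_T\simeq M_T$ for every tuple $z$ of nonzero scalars.
\end{enumerate}
\end{lemma}

These facts are known in greater generality (see \cite{Gabriel,Kinser}), but in this case each takes only a few lines.

\begin{proof}
(a) Let $\phi$ be an endomorphism. The equation $\phi E_{h,t}=E_{h,t}\phi$ says that $\phi_{hh}=\phi_{tt}$ and that column $h$ and row $t$ of $\phi$ vanish off the diagonal. As $T$ is connected, the diagonal entries of $\phi$ have a common value $c$. Put $\psi=\phi-c$. For each vertex $v$, either column $v$ or row $v$ of $\psi$ is zero, so $(\psi^2)_{xy}=\sum_v\psi_{xv}\psi_{vy}=0$. Thus $\phi$ has a single eigenvalue, and cannot be the projection onto a proper nonzero summand.

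(b) To recover $T$, we need only know which ends of its arrows coincide. This is decided by conditions invariant under conjugation:
\[
h_i=h_j\iff \im X_i=\im X_j,\qquad
t_i=t_j\iff \ker X_i=\ker X_j,\qquad
h_i=t_j\iff X_jX_i\neq0.
\]

(c) Working outward from one vertex of the tree, choose nonzero scalars $s_v$ with $s_{h_i}=z_is_{t_i}$ for all $i$. In the basis $(s_ve_v)$, the operator $z_iX_i$ has matrix $E_{h_i,t_i}$.
\end{proof}

\begin{prop}\label{prop:tau}
We have $\tau_{d-1}=N$, and $\tau_k=0$ for $k\geq d$.
\end{prop}
\begin{proof}
If a representation of $S_k$ of the form \eqref{eq:tree} is full, then all $k$ labels occur among the $d-1$ arrows of $T$. Hence $k\leq d-1$, and in the case of equality $T$ is a numbered tree. Now apply parts (a) and (b) of Lemma \ref{lem:units}.
\end{proof}

\subsection{Counting polynomials at $q=1$}\label{sect:one}
Call $z\in(K^\times)^k$ \emph{generic} if $\prod_i z_i^{n_i}\neq1$ for all integers $n_i$ with $0<\sum_i|n_i|\leq d$. For such $z$, Lemma \ref{lem:units}(c) has a converse.

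\begin{lemma}\label{lem:fixed}
Let $M$ be a full indecomposable representation of $S_k$ over an algebraically closed field, with $k\geq d-1$. If $zM\simeq M$ for some generic $z$, then $k=d-1$ and $M\simeq M_T$ for a numbered tree $T$.
\end{lemma}
\begin{proof}
Choose an invertible $\phi$ with $\phi X_i=z_iX_i\phi$ for all $i$, and let $V_\lambda$ denote its generalized eigenspaces. From $(\phi-z_i\lambda)X_i=z_iX_i(\phi-\lambda)$ we get $X_iV_\lambda\subseteq V_{z_i\lambda}$. Let $\Gamma$ be the quiver whose vertices are the eigenvalues of $\phi$, with one arrow $\lambda\to z_i\lambda$ labeled $i$ whenever $X_iV_\lambda\neq0$. It has at most $d$ vertices. It is connected because $M$ is indecomposable, and it carries all $k$ labels because $M$ is full.

Let $T$ be a spanning tree of $\Gamma$. An arrow $a$ outside $T$, together with the path in $T$ between its ends, forms a cycle of length at most $d$. Going once around this cycle multiplies a nonzero eigenvalue by $\prod_i z_i^{n_i}$, where $n_i$ is the number of arrows labeled $i$ crossed forward minus the number crossed backward. So this product is $1$, and genericity gives
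\begin{equation}\label{eq:balance}
n_1=\dotsb=n_k=0.
\end{equation}
In particular, the label of $a$ also occurs in $T$. Thus $T$ carries all $k\geq d-1$ labels on its at most $d-1$ arrows. It follows that $k=d-1$, that $T$ is a numbered tree, and that the $d$ spaces $V_\lambda$ indexed by its vertices are lines.

Since the labels in $T$ are distinct, \eqref{eq:balance} now forces the path between the ends of $a$ to be a single arrow with the same label and the same tail as $a$. But an arrow of $\Gamma$ is determined by its label and tail. So there is no such $a$, and $\Gamma=T$. Choosing a basis vector in each line $V_\lambda$ identifies $M$ with $cM_T$ for some tuple $c$ of nonzero scalars, and $cM_T\simeq M_T$ by Lemma \ref{lem:units}(c).
\end{proof}

\begin{prop}\label{prop:B}
For $k\geq d-1$ we have $B_k(1)=\tau_k$.
\end{prop}
\begin{proof}
Fix a characteristic $p$. Let $\ell\neq p$ be a prime greater than $(d+1)^k$, and put $q=p^{\ell-1}$. Then $q\equiv1\pmod\ell$, so $q>d$ and $\FF_q^\times$ has an element $\zeta$ of order $\ell$. The tuple
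\[
z_i=\zeta^{(d+1)^{i-1}}\qquad(1\leq i\leq k)
\]
is generic. Indeed, if $0<\sum_i|n_i|\leq d$, then $\sum_in_i(d+1)^{i-1}$ has absolute value less than $\ell$, and it is nonzero because the first nonzero $n_i$ is not divisible by $d+1$.

The map $M\mapsto zM$ permutes the $B_k(q)$ classes of full absolutely indecomposable representations, with orbits of size $1$ or $\ell$. If $k\geq d$, then Lemma \ref{lem:fixed}, applied over $\overline{\FF}_q$, shows that no class is fixed.

If $k=d-1$, then Lemma \ref{lem:units}, applied over $\FF_q$ and $\overline{\FF}_q$, shows that the $M_T$ give $N$ distinct fixed classes. There are no others. By Lemma \ref{lem:fixed}, a fixed $M$ becomes isomorphic to some $M_T$ over $\overline{\FF}_q$, and the usual Noether--Deuring argument gives an isomorphism over $\FF_q$: the homomorphisms $M\to M_T$ form a linear space defined over $\FF_q$, on which the determinant is a nonzero polynomial of degree $d<q$, so it does not vanish at every $\FF_q$-point.

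In both cases there are $\tau_k$ fixed classes, by Proposition \ref{prop:tau}. Hence
\[
B_k(1)\equiv B_k(q)\equiv\tau_k\pmod\ell.
\]
As $\ell$ can be arbitrarily large, $B_k(1)=\tau_k$.
\end{proof}

\subsection{The leading term}
Since $\binom{g}{d-1}$ has leading coefficient $1/(d-1)!$, the theorem of the introduction is equivalent to the following statement in the binomial basis.

\begin{theorem}
For $g\geq0$, both $TM_{S_g}(d)$ and $A_{S_g}(d,1)$ are given by linear combinations of $\binom{g}{0},\dotsc,\binom{g}{d-1}$ with coefficients independent of $g$. In each, the coefficient of $\binom{g}{d-1}$ is
\[
N=\sum_{Q\in\mathcal{Q}_d}\frac{(d-1)!}{\#\Aut Q}=\frac{2^{d-1}d^{d-2}}{d}.
\]
\end{theorem}
\begin{proof}
Equation \eqref{eq:sort} and Propositions \ref{prop:tau} and \ref{prop:B} give everything but the two formulas for $N$. An automorphism of a tree quiver which fixes every arrow fixes every vertex. So $\Aut Q$ acts freely on the $(d-1)!$ numberings of the arrows of $Q$, which gives the first formula. For the same reason, each isomorphism class of numbered trees has exactly $d!$ members with vertex set $\{1,\dotsc,d\}$. Choosing a tree on this set, then an orientation, then a numbering, we find that $d!\,N=d^{d-2}\,2^{d-1}\,(d-1)!$.
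\end{proof}

\section{Examples and Questions}

\subsection{The smallest case}
Both alternatives in the proof of Proposition \ref{prop:B} can be seen in dimension two.

\begin{example}
Let $d=2$. The absolutely indecomposable representations of $S_1$ are the Jordan blocks $J(\lambda)$ with $\lambda\in\FF_q$, so $B_1(q)=q$. Rescaling sends the class of $J(\lambda)$ to that of $J(\zeta\lambda)$, and fixes only the tree module $J(0)$. For two loops, the value $A_{S_2}(2,q)=q^5+q^3$ tabulated in \cite{HRV} gives $B_2(q)=q^5+q^3-2q$. This vanishes at $q=1$, in accordance with the absence of fixed classes.
\end{example}

\subsection{Lower coefficients}
The bound $k\geq d-1$ in Proposition \ref{prop:B} cannot be lowered in general. Kinser \cite[\S4.1]{Kinser} computes that
\[
TM_{S_g}(6)-A_{S_g}(6,1)=16\binom{g}{4}+12\binom{g}{3}+\binom{g}{2},
\]
so $\tau_{d-2}\neq B_{d-2}(1)$ when $d=6$. He asks whether, for every quiver and dimension vector, the number of tree modules is at least the value of the counting polynomial at $q=1$. For $S_g$, equation \eqref{eq:sort} suggests a coefficientwise version of his question.

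\begin{question}
Is $\tau_k\geq B_k(1)$ for all $d$ and $k$?
\end{question}

The calculations in \cite{Kinser} give a positive answer for $d\leq6$. The argument of this note applies only when $k\geq d-1$.

\end{document}
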